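# Prawitz's completeness conjecture and the sequentiality of reductions

Claude

*Autonomous unpublished manuscript*

## Abstract

Prawitz conjectured that every inference rule that can be justified by proof reductions is derivable in intuitionistic logic. We decide the propositional conjecture for schematic rules and base-independent reductions, under three treatments of atomic bases and three notions of reduction.

Over consistent bases, including Prawitz's semantics of 1973, the conjecture is true for sequential reductions. These are triggered by the canonical form of a single major premiss, and may use unrestricted recursion. The conjecture becomes false if sequentiality is weakened to orthogonality, which still guarantees confluence.

If bases may be extended inconsistently, all three notions of reduction validate the same rules. We identify their logic and prove that it is Π⁰₁-complete, so no recursively axiomatized calculus is sound and complete for it.

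## 1. Introduction

In the semantics of Dummett and Prawitz, a closed argument is valid if it reduces to an introduction whose premisses have valid arguments. An inference is valid if suitable reductions make it preserve validity. Prawitz [16] conjectured that intuitionistic logic derives every inference rule that is valid in this sense.

Much subsequent work uses *base-extension semantics*, which omits arguments and reductions and evaluates formulas directly. For example, Gu, Gheorghiu and Pym [5] prove completeness of such a semantics for the logic of bunched implications, BI, and defer the analysis of Dummett–Prawitz validity. That analysis has to begin with the additive fragment of BI, which is intuitionistic propositional logic, IPC. This paper treats that case.

### Previous results

**Semantics of formulas.** Piecha, de Campos Sanz and Schroeder-Heister [13] showed that Harrop's rule is valid under all substitutions when atomic rules may discharge assumptions. Piecha and Schroeder-Heister [14] proved general incompleteness theorems. Stafford [20] connected the semantics with inquisitive logic, and Stafford, Piecha and Schroeder-Heister [22] determined the logics of seven of eight variants. Completeness has been recovered by changing the clause for disjunction [17] or by varying the collection of available bases [19, 21].

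**Semantics of arguments.** These results do not automatically apply to arguments whose reductions must be constructive and independent of the base; see [12]. For such reductions, Piccolomini d'Aragona [12] justified the underivable Split rule, from p→A∨B to (p→A)∨(p→B), for *atomic* p and extensible, explosive bases. He builds on [11, 13] and cites related incompleteness results for fixed bases. His theorem does not cover validity closed under substitution, which he leaves for further discussion.

**Realizability.** Läuchli [9] proved completeness for an abstract notion of realizability. Constable and Bickford [4] proved completeness of minimal logic for uniform computational evidence. They reach intuitionistic logic through a translation under which ⊥ may have evidence.

### New results

We use Prawitz's own atomic rules, which discharge no assumptions. We call a rule valid only if all its substitution instances are valid. There are three *modes* of treating bases:

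- **Fixed:** bases are consistent and are not extended. This is the mode of [16].
- **Growing:** bases are consistent, and implication quantifies over consistent extensions.
- **Explosive:** implication quantifies over all extensions, as in [12, 13].

The notion of an admissible reduction also has to be made precise. We consider *sequential*, *orthogonal* and *arbitrary* systems of reductions, defined in Section 2. This gives nine readings of the conjecture.

For a finite meet-semilattice L, let Sub(L) be the Kripke frame of its nonempty subsemilattices, in which Y is accessible from X when Y ⊆ X. Let **Λ** be the intermediate logic of all these frames.

**Main theorem.** *The logics of the valid rules are as follows.*

| Reductions | Fixed | Growing | Explosive |
|---|---|---|---|
| sequential | **IPC** | **IPC** | Λ |
| orthogonal | strictly above IPC | strictly above IPC | Λ |
| arbitrary | classical logic | Λ | Λ |

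*The logic Λ is Π⁰₁-complete. Thus the conjecture holds in exactly two of the nine readings, and in four readings the valid rules are not recursively enumerable.*

The reduction of the bottom row to a semantics of formulas is essentially known [12, 20]. To my knowledge, the first two rows, the description of Λ and its complexity are new. The two completeness results keep Prawitz's clause for disjunction, allow every consistent base, and give ⊥ no valid argument.

The metatheory is classical.

## 2. Definitions

### Bases

Formulas are built from atoms and ⊥ using ∧, ∨ and →. We write ¬A for A→⊥. Atoms and ⊥ are *basic*.

An *atomic rule* is ρ = (a₁,…,aₙ ⇒ a), where n ≥ 0, all formulas are basic, and the premisses are distinct. A *base* S is a set of atomic rules. An *S-derivation* is a closed derivation using the rules of S and the *explosion rules* (⊥ ⇒ p). The base is *consistent* if it does not derive ⊥.

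A *valuation* is a set of atoms, interpreted classically. A *model* of S is a valuation that makes its rules true. Models are closed under intersection. An inconsistent base has no model, and the atoms derivable in a consistent base form its least model.

### Arguments

We write arguments as typed terms. The type is the conclusion, and the free variables are the assumptions. Terms are formed from variables by:

- the introductions ⟨s,t⟩, in₀t, in₁t and λx.t;
- atomic steps ρ(t₁,…,tₙ);
- application s t;
- arbitrary inferences c(t₁,…,tₙ).

Here c is an *inference symbol*. There are infinitely many symbols of each *signature*, that is, for each list of premisses and each conclusion. An inference that discharges assumptions is written with λ on the relevant premisses.

A term is *canonical* if it begins with an introduction or an atomic step. Pairing, in₀, in₁ and the atomic rules are *constructors*. We write ιⱼ for the j-th injection into an iterated disjunction.

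### Justifications

A *reduction* is a pair ℓ ↦ u of terms of the same type, such that every free variable of u is free in ℓ. A *justification* J is a set of reductions containing the standard ones

πᵢ⟨x₀,x₁⟩ ↦ xᵢ,  case(inᵢx, f₀, f₁) ↦ fᵢ x.

The relation →_J contracts, anywhere in a term, a β-redex or a substitution instance of a reduction in J.

*Patterns* are built by constructors from variables. We also allow pattern variables y^λ that match only abstractions.

- J is **orthogonal** if every left side is an inference symbol applied to patterns, no left side repeats a variable, and the left sides of distinct reductions have no common instance. Such systems are confluent [8].
- J is **sequential** if it is orthogonal and each symbol c that has reductions is of one of two kinds. Either it has a single reduction c(x̄) ↦ u, or all its reductions have the form c(κ(ȳ), x̄) ↦ u, with κ a constructor, or c(y^λ, x̄) ↦ u. In the second case, the first premiss of c is its *major premiss*.

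In both classes we require that infinitely many symbols of each signature do not occur in J, so that J can be extended.

The right sides are unrestricted. A sequential justification may therefore be infinite, recursive and nonterminating. It may inspect atomic derivations and treat different formulas differently.

### Validity

Fix a mode and a class of justifications. A *stage* is a pair (S,J), where S is a base allowed by the mode and J belongs to the class. Put (S,J) ≤ (S′,J′) if S ⊆ S′ and J ⊆ J′. In the fixed mode, also require S = S′.

Following [12, 16, 18], a closed term t is *valid at* (S,J) as follows.

- For a basic conclusion: t reduces to an S-derivation.
- For A∧B: t reduces to ⟨u,v⟩ with u and v valid.
- For A₀∨A₁: t reduces to some inᵢu with u valid.
- For A→B: t reduces to λx.b, where b is valid as an argument from x.

An argument b from assumptions x̄ is valid at a stage if, at that stage and every later one, substituting closed valid terms for x̄ gives a valid term.

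Let Γ be finite. The **rule Γ/A is valid** if, for every substitution σ, there are an argument from σΓ to σA and a justification J such that the argument is valid at (S,J) for every allowed base S.

We let J depend on σ, which makes the completeness theorem stronger. Whenever we prove that a rule is valid, one J will serve for all σ.

**Lemma 1.** *Validity persists to later stages. A closed term that reduces to a valid term is valid. Valid arguments are closed under composition. Every natural deduction derivation in IPC gives an argument valid at every stage.*

*Proof.* Persistence follows by induction on the conclusion. The next two assertions follow from the definitions.

Introductions preserve validity by definition and persistence. An elimination with closed valid premisses reduces to a valid term by β or a standard reduction. Ex falso is expressed by explosion rules followed by introductions. ∎

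In particular, Γ/A is valid exactly when the premiss-free rule ⋀Γ→A is valid. We may therefore speak of valid formulas.

For a valuation v, put

S_v = {(⇒p) : p∈v} ∪ {(p⇒⊥) : p∉v}.

**Lemma 2.** *Let (S,J) be a stage. Suppose either that the mode is fixed and v is the least model of S, or that the mode is growing and S ⊇ S_v. Then A has a closed valid argument at (S,J) if and only if v ⊨ A.*

*Proof.* In both cases S derives exactly the atoms in v, and the hypothesis persists to later stages. Induct on A. Only an implication B→C needs comment.

If v ⊭ B, then B has no valid argument at any later stage, so λx.c(x) is valid for any symbol c. If v ⊨ C, take λx.u with u valid for C. In the remaining case B has a valid argument and C has none, so B→C has none. ∎

Let P be a finite set of atoms. A *family* is a possibly empty set X of subsets of P that is closed under binary intersection. Each base determines the family

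M_P(S) = {v∩P : v is a model of S}.

Let G_X be the finite set of atomic rules over P∪{⊥} that are true in all members of X.

**Lemma 3.** *For every family X and base S, we have M_P(S∪G_X) = M_P(S)∩X. In particular, M_P(G_X) = X.*

*Proof.* It suffices to show that each u ⊆ P outside X falsifies a rule of G_X. If no member of X contains u, take (u ⇒ ⊥). Otherwise, the intersection of the members containing u belongs to X, so it contains some q∉u. Take (u ⇒ q). ∎

## 3. Completeness for sequential reductions

**Theorem 1.** *In the fixed and growing modes, a rule is valid with sequential justifications if and only if it is derivable in IPC.*

We evaluate a supposedly valid argument symbolically, as in [4]. Its evaluation determines a single path through a Kripke countermodel. Only then do we choose a consistent base and reductions for its assumptions, and we choose them so that the argument fails.

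### Evaluation

For a sequential J, define *evaluation contexts* by

E ::= [ ] | E t | c(E, t̄),

where c has a major premiss. An *evaluation step* t ▷ t′ contracts a redex in the hole of such a context. Evaluation is deterministic, and its steps are preserved by substitution. Canonical terms have no evaluation step.

The following standardization lemma is proved by the usual method; compare [7].

**Lemma 4.** *If J is sequential and t reduces to inᵢu, then t evaluates to inᵢu′ for some u′.*

*Proof.* Define ⇝ inductively by this rule: if t ▷\* F(t₁,…,tₙ) and tₖ ⇝ uₖ for all k, then t ⇝ F(u₁,…,uₙ). Here F is any term-forming operation, including λx, or a variable when n = 0.

The relation ⇝ is reflexive, and t ▷ t′ ⇝ u implies t ⇝ u. By induction, t ⇝ u and s ⇝ s′ imply t[s/x] ⇝ u[s′/x].

We show by induction on t ⇝ u that t ⇝ u →_J u′ implies t ⇝ u′. If the contracted redex lies inside some uₖ, use the induction hypothesis.

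Otherwise u is the redex. If it has a major premiss u₁, counting the function in an application as major, then u₁ is canonical. Hence t₁ evaluates to a term with the same outermost operation, whose components are ⇝-related to those of u₁. Perform these steps inside F(t₁,…,tₙ). With or without a major premiss, we can now contract at the root by the same reduction. The substitution property gives t ▷\* t′ ⇝ u′.

Thus t ⇝ u whenever t reduces to u. The lemma follows from the definition of ⇝. ∎

### Proof of Theorem 1

Soundness is Lemma 1. Suppose, for a contradiction, that A is valid but is not a theorem of IPC.

**Step 1: pass to clauses.** A *clause* is a formula

(⋀P₁→q₁) ∧ … ∧ (⋀Pₘ→qₘ) → r₁∨…∨rₙ,  (1)

where the Pᵢ are finite sets of atoms and the qᵢ and rⱼ are atoms. Empty antecedents are omitted, and the empty disjunction is ⊥.

Introduce an atom [B] for each subformula B of A, with [p] = p. The equivalences [B∘C] ↔ ([B]∘[C]) and [⊥] ↔ ⊥ are expressed by a finite set Δ of clauses. For example, an implication contributes

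[B→C]∧[B] → [C]  and  ([B]→[C]) → [B→C].

Then Δ proves A ↔ [A], so Δ/[A] is valid. A finite Kripke countermodel to A becomes a model of Δ when each [B] is interpreted as B. Fix this model and a node w₀ that does not force g₀ = [A].

Substitute σ(p) = p⁰∨p¹, where all the atoms p⁰, p¹ are distinct. There are a sequential J and an argument t from σΔ to σg₀ that is valid at (S,J) for every consistent S.

For each clause (1), choose a symbol e that occurs in neither J nor t, with premisses σ(⋀Pᵢ→qᵢ) and conclusion σ(r₁∨…∨rₙ). In t, replace the corresponding assumption by λx.e(x₁,…,xₘ), where the xᵢ are the projections of x. If m = 0, use e itself. Call the resulting closed term t₀.

For each atom p, let τ_p be in₀ applied to the axiom (⇒p⁰). Write τ_P for the tuple of the τ_p with p∈P, and read h τ_∅ as h.

**Step 2: construct a path.** We define a finite or infinite sequence (wₖ,gₖ,tₖ). The nodes wₖ are nondecreasing, wₖ does not force the atom gₖ, and tₖ is a closed term of type σgₖ.

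Given (wₖ,gₖ,tₖ), evaluate tₖ using J. There are three cases.

1. The evaluation reaches a term in_a u. Stop.
2. It reaches E[e(h₁,…,hₘ)], where e is the symbol of a clause (1).
   - **(a)** Suppose wₖ does not force some ⋀Pᵢ→qᵢ. Choose wₖ₊₁ ≥ wₖ forcing Pᵢ but not qᵢ. Put gₖ₊₁ = qᵢ and tₖ₊₁ = hᵢ τ_{Pᵢ}.
   - **(b)** Otherwise wₖ forces some rⱼ. Choose such an index j(e), keeping the earlier choice if this subcase has already occurred for e. Persistence permits this. Put wₖ₊₁ = wₖ, gₖ₊₁ = gₖ and tₖ₊₁ = E[ιⱼτ_{rⱼ}], where j = j(e).
3. The evaluation is infinite, or halts in any other way. Stop.

**Step 3: choose the base and the reductions.** Since the Kripke model is finite, some maximal node z lies above all the wₖ.

Put b(p) = 0 for every p, with one exception: if the construction stopped in case 1 at index k, put b(gₖ) = 1−a. Redefine τ_p as in_{b(p)} applied to the axiom (⇒p^{b(p)}). This changes no τ_p used in Step 2. Indeed, in the exceptional case every atom whose τ was used is forced at wₖ, whereas gₖ is not.

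Let v = {p^{b(p)} : z forces p} and S = S_v. Since z is maximal, v ⊨ σB if and only if z forces B.

If j(e) has not yet been chosen, choose it so that z forces r_{j(e)}, when this is possible. For each e with j(e) defined, list the indices i for which z forces Pᵢ as i(1),…,i(s). Take fresh symbols e₁,…,e_s and put

u_l = e_l(x_{i(l)} τ_{P_{i(l)}}, x̄)  for 1 ≤ l ≤ s,

u_{s+1} = ιⱼτ_{rⱼ},  where j = j(e).

Add to J the reductions

e(x̄) ↦ u₁,

e_l(in_{b(q_{i(l)})} y, x̄) ↦ u_{l+1}  for 1 ≤ l ≤ s.

Thus e tests the listed premisses in turn, and returns its answer only if all the tests succeed. The resulting justification H is sequential.

**Step 4: t₀ is valid at (S,H).** It suffices to show that each e preserves validity. Suppose h₁,…,hₘ are valid at a stage ≥ (S,H).

By Lemma 2, z forces all the premisses of the clause. Hence j(e) is defined and z forces r_{j(e)}. In particular, u_{s+1} is valid.

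If z forces Pᵢ, then τ_{Pᵢ} is valid, and so is hᵢτ_{Pᵢ}. This term therefore reduces to some in_a u with u valid for qᵢ^a. By Lemma 2, a = b(qᵢ). All tests succeed, so e(h̄) reduces to the valid term u_{s+1}.

**Step 5: infinite descent.** Say that tₖ *succeeds in N steps* if its evaluation using H reaches a term in_{b(gₖ)}u in N steps. By Step 4 and Lemmas 2 and 4, t₀ succeeds. We claim that if tₖ succeeds, then tₖ₊₁ is defined and succeeds in fewer steps.

The auxiliary symbols e_l occur neither in tₖ nor in its J-reducts. Its H-evaluation therefore agrees with its J-evaluation until a term E[e(h̄)] is reached. This excludes case 3. Case 1 is excluded by the choice of b.

In case 2, evaluation must continue inside E until e(h̄) becomes canonical. It first contracts e(h̄). It then evaluates every tested term hᵢτ_{Pᵢ} to a term beginning with in_{b(qᵢ)}, and arrives at E[u_{s+1}].

In subcase (a), z ≥ wₖ₊₁ forces Pᵢ, so tₖ₊₁ is one of the tested terms. In subcase (b), tₖ₊₁ is E[u_{s+1}]. Either way, tₖ₊₁ succeeds in fewer steps than tₖ.

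This gives an infinite descending sequence of natural numbers, a contradiction. ∎

Step 4 did not require the later justifications to be sequential. So the theorem also holds if only the justification of the rule must be sequential, while its extensions range over either larger class.

## 4. A confluent counterexample

Read indices modulo 3. Consider the rule

**(G)** From ¬(Aᵢ∧Aᵢ₊₁) and ¬Aᵢ → Aᵢ₊₁∨Aᵢ₊₂, for i = 0,1,2, infer A₀∨A₁∨A₂.

It is not derivable in IPC. Take a root with three leaves, and let Aᵢ hold only at leaf i. The root forces all six premisses but not the conclusion.

The rule resembles the realizable formulas of Jankov and Ceitin; see [15]. Its reductions will follow the pattern of Berry's stable but nonsequential function [3].

**Theorem 2.** *In the fixed and growing modes, (G) is valid with an orthogonal justification that is schematic in A₀, A₁, A₂ and never inspects an atomic derivation.*

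*Proof.* Let kᵢ = λx.⋆(x), of type ¬Aᵢ, where ⋆ has no reductions. Write the inference (G) as d(n̄,f₀,f₁,f₂), where fᵢ has type ¬Aᵢ → Aᵢ₊₁∨Aᵢ₊₂. Add the following to the standard reductions:

d(n̄,f₀,f₁,f₂) ↦ γ(f₀k₀, f₁k₁, f₂k₂),

γ(z, in₁x, in₀y) ↦ ι₀x,

γ(in₀y, z, in₁x) ↦ ι₁x,

γ(in₁x, in₀y, z) ↦ ι₂x.

Any two reductions for γ require different injections in some position. The justification is therefore orthogonal.

Suppose the premisses have closed valid arguments at (S,H), where H contains these reductions.

*Claim.* For some i, neither Aᵢ₊₁ nor Aᵢ₊₂ has a closed valid argument at any stage ≥ (S,H).

Classically, the premisses say that exactly one Aᵢ is true. In the fixed mode the claim therefore follows from Lemma 2.

In the growing mode, if v is a model of S′, then S′∪S_v is consistent. Persistence and Lemma 2 give:

(∗) A formula with a closed valid argument at (S′,H′) is true in every model of S′.

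Let P contain the atoms of A₀, A₁, A₂. By (∗), each member of M_P(S) satisfies exactly one Aᵢ. Call i its *colour*. If all members have the same colour, the claim follows from (∗), because every consistent extension of S has a model.

Otherwise, the least member m of M_P(S) and some member m′ have different colours. Let i be the third colour. The set X = {m,m′} is a family, and by Lemma 3 the base S′ = S∪G_X has M_P(S′) = X.

By (∗), Aᵢ has no valid argument at any stage ≥ (S′,H). So kᵢ, and hence fᵢkᵢ, is valid at (S′,H). One of Aᵢ₊₁ and Aᵢ₊₂ then has a valid argument there. By (∗), it is true in both m and m′, a contradiction. This proves the claim.

For the index i in the claim, kᵢ₊₁ and kᵢ₊₂ are valid at (S,H). The valid term fᵢ₊₁kᵢ₊₁ has type Aᵢ₊₂∨Aᵢ, so it reduces to in₁a with a valid for Aᵢ. Similarly, fᵢ₊₂kᵢ₊₂ reduces to some in₀a′. Hence d(n̄,f₀,f₁,f₂) reduces to the valid term ιᵢa. ∎

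Two of the three premisses of γ are guaranteed to reach canonical form, but which two depends on the base. A sequential justification would have to evaluate one of them first, and that evaluation might never finish.

## 5. From arguments to formulas

### Support and the logic Λ

Define *support*, S ⊩ A, for all bases as follows. A basic formula is supported when it is derivable. Conjunction and disjunction are interpreted pointwise. Finally, S ⊩ A→B when every S′ ⊇ S that supports A supports B.

Support persists under extension, and inconsistent bases support everything. The clause for implication may therefore be restricted to consistent extensions.

Let K_P be the finite Kripke model of all families over P, with Y accessible from X when Y ⊆ X. A family forces p if all its members contain p. The empty family forces every formula and is the only one that forces ⊥.

**Lemma 5.**

1. *If the atoms of A lie in P, then S ⊩ A if and only if M_P(S) forces A in K_P. In particular, support by a finite base is decidable.*
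2. *A∈Λ if and only if every base supports every substitution instance of A.*

*Proof.* For (1), induct on A. The basic case follows from the description of least models. For implication, Lemma 3 shows that the families M_P(S′) with S′ ⊇ S are exactly the subfamilies of M_P(S).

For (2), the nonempty subfamilies of a nonempty family X form the frame Sub(X). Together with (1), this proves the forward direction.

Conversely, suppose A fails in a model on Sub(L). Regard the elements of L as atoms, and identify x∈L with {y : y ≤ x}. This makes L a family.

For X∈Sub(L), let θ_X be the conjunction of the rules in G_X, read as implications. A family forces an atomic rule exactly when all its members satisfy it. So, by Lemma 3, Y forces θ_X exactly when Y ⊆ X.

Every persistent set of nodes in Sub(L) is therefore defined by a disjunction of formulas θ_X. The refuting valuation thus gives a substitution σ such that σA fails at some X. By (1), G_X does not support σA. ∎

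### Arbitrary reductions

The set J_max of all reductions extends every justification. So a rule is valid with arbitrary justifications exactly when it is valid using J_max.

Under J_max, any closed term reduces to any other of the same type. Thus either all closed arguments for a formula are valid at (S,J_max), or none are.

In the fixed mode, Lemma 2 now gives classical logic. In the growing and explosive modes, induction on A shows that its closed arguments are valid at (S,J_max) exactly when S ⊩ A. For implication, use application in one direction and λx.c, with c nullary, in the other. Lemma 5 then gives Λ.

This proves the bottom row of the table. In the explosive mode, this nondeterminism turns out to be unnecessary.

### Explosive bases

**Theorem 3.** *In the explosive mode, the valid formulas are exactly those of Λ, for each of the three classes of justifications. One computable sequential justification J₁ justifies them all.*

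The construction extends to all formulas the method used for Split in [12, 13]: run an argument on temporarily added atomic rules, then inspect the result. It is organized like normalization by evaluation [2].

*Proof.* Fix an atom o. The constructors (⇒o) and (o⇒o) give numerals 0, s0, ss0, …. These terms serve only as data and need not be valid. Code each finite base R effectively by a numeral ⌜R⌝.

Any table (uₖ) of closed terms of one type is implemented by the sequential reductions

Tₖ(sx) ↦ Tₖ₊₁(x),  Tₖ(0) ↦ uₖ,

starting at T₀. Tables with several indices are implemented by reading the numerals in turn. In particular, we have symbols that compute union and difference on codes.

For each formula A we define:

- a symbol read_A, with premiss A and conclusion o;
- a closed term gen_A(R) of type A, for each finite R ⊩ A;
- a table write_A, such that write_A⌜R⌝ reduces to gen_A(R).

The definition is by recursion on A.

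**Basic formulas.** Let gen_a(R) be the first R-derivation of a in a fixed enumeration. For each ρ = (a₁,…,aₙ ⇒ a), put

read_a(ρ(x₁,…,xₙ)) ↦ ⌜{ρ}⌝ ∪ read_{a₁}(x₁) ∪ … ∪ read_{aₙ}(xₙ).

If ρ is an explosion rule, replace {ρ} by ∅.

**Conjunction.** Put gen_{A∧B}(R) = ⟨gen_A(R), gen_B(R)⟩ and

read_{A∧B}⟨x,y⟩ ↦ read_A(x) ∪ read_B(y).

**Disjunction.** Put gen_{A₀∨A₁}(R) = inᵢ gen_{Aᵢ}(R), for the least i such that R ⊩ Aᵢ, and

read_{A₀∨A₁}(inᵢx) ↦ read_{Aᵢ}(x).

**Implication.** Let P be the set of atoms of A→B. Let 𝒢 be the finite set of bases G_X, for families X over P, that support A. Put

gen_{A→B}(R) = λx. write_B(⌜R⌝ ∪ read_A(x)),

read_{A→B}(f) ↦ ⋃_{G∈𝒢} ( read_B(f gen_A(G)) ∖ ⌜G⌝ ).

These reductions, with the standard ones, form a sequential justification J₁. It is computable by Lemma 5(1). We prove two statements by simultaneous induction on A.

(i) If R is finite and R ⊩ A, then gen_A(R) is valid at (R,J₁).

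(ii) If t is a closed argument for A, valid at (S,H) with H ⊇ J₁, then read_A(t) reduces to ⌜R⌝ for some finite R ⊆ S with R ⊩ A.

For basic formulas, (i) is immediate. For (ii), reduce t to an S-derivation; read then collects the rules used in it. Conjunction and disjunction follow directly from the induction hypothesis and persistence. It remains to treat A→B.

For (i), let u be valid for A at (S,H) ≥ (R,J₁). By (ii) for A, read_A(u) reduces to ⌜R′⌝ with R′ ⊆ S and R′ ⊩ A. Hence R∪R′ ⊩ B. The body of gen_{A→B}(R), with u substituted for x, reduces to gen_B(R∪R′). This is valid at (S,H) by (i) for B.

For (ii), let f be valid at (S,H), and let G∈𝒢. Then f gen_A(G) is valid at (S∪G,H). Here we use the explosive mode, since S∪G may be inconsistent.

By (ii) for B, read_B(f gen_A(G)) reduces to ⌜R_G⌝, where R_G ⊆ S∪G and R_G ⊩ B. Reduction does not depend on the base. So read_{A→B}(f) reduces to the code of

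R = ⋃_{G∈𝒢} (R_G ∖ G) ⊆ S.

To see that R ⊩ A→B, let S′ ⊇ R support A. Put X = M_P(S′) and G = G_X. By Lemmas 3 and 5, the bases S′, G and S′∪G support the same formulas over P. Thus G∈𝒢. Since R_G ⊆ S′∪G, the base S′∪G supports B, and so does S′. This completes the induction.

If A∈Λ, then ∅ ⊩ σA for every σ. By (i), gen_{σA}(∅) is valid using J₁ on every base.

Conversely, suppose σA has a closed argument valid at (∅,J). Adjoin J₁ to J. If J is sequential or orthogonal, first rename the new symbols of J₁ to symbols unused by J, leaving infinitely many unused; the union then stays in the class. By persistence and (ii), ∅ ⊩ σA. If this holds for every σ, Lemma 5 gives A∈Λ. ∎

Statements (i) and (ii) also answer, for these bases, the comparison question discussed in [12]. On every finite base, consequence by valid arguments coincides with consequence by support, even with deterministic, computable, base-independent reductions.

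## 6. The logic Λ has no recursive axiomatization

If L is a chain, Sub(L) consists of all nonempty subsets of L. These are the frames of Medvedev's logic ML, so Λ ⊆ ML.

The inclusion is strict. Let L = {0,x,y}, with x and y incomparable. Let p, q and r hold only at {0}, {x} and {y}, respectively. Then ¬p→q∨r holds everywhere, but (¬p→q)∨(¬p→r) fails at L. Thus Harrop's rule, which holds as an implication in ML, fails in Λ.

Almeida and Knudstorp [1] and Pawlowski [10] recently proved ML undecidable by reduction from periodic tiling. We use the same source problem. The new difficulty is that a union of subsemilattices need not be a subsemilattice, and closing it under meets creates uncontrolled points.

**Theorem 4.** *Λ is Π⁰₁-complete. More generally, every set of formulas between Λ and ML is Π⁰₁-hard.*

Membership in Π⁰₁ follows by enumerating the finite frames Sub(L). For hardness we use the theorem of Gurevich and Koryakov [6]: the set of finite sets of Wang tiles that tile some finite torus is Σ⁰₁-complete.

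Given a nonempty finite tile set 𝒯, we compute a formula φ with two properties:

- If 𝒯 tiles a torus, then φ∉ML.
- If φ∉Λ, then 𝒯 tiles a torus.

Together these prove the theorem.

### The formula

There are six *sorts*: three column sorts and three row sorts. Each group of three is cyclically ordered, and i⁺ denotes the successor of i.

For each unordered pair of distinct sorts, take a set Σᵢⱼ of *labels*. These sets are pairwise disjoint. For a column sort and a row sort, Σᵢⱼ is a copy of 𝒯. For the pair i, i⁺, it is {nextᵢ, otherᵢ}.

Given three distinct sorts, choose one label for each of their three pairs. Call the choice *incompatible* in the following case, and *compatible* otherwise:

- the sorts are i, i⁺ and a sort j from the other group;
- the labels are nextᵢ, a tile s for the pair i,j, and a tile t for the pair i⁺,j;
- t cannot be placed immediately to the right of s (if i is a column sort), or immediately above s (if i is a row sort).

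The *marks* are the sorts, the labels, and six further marks fullᵢ. Take an atom p_μ for each mark μ. In a model on Sub(L), say that a node X *has* μ if X does not force p_μ. If Y ⊆ X and Y has μ, then X has μ.

For a condition α on sets of marks, put

N_α = ⋀_{U satisfies α} ( ⋀_{μ∉U} p_μ → ⋁_{μ∈U} p_μ ).

A node forces N_α exactly when it contains no node whose set of marks satisfies α. Therefore N_β→N_α says, of the nodes contained in a given node, that *every node satisfying α contains a node satisfying β*.

We use three kinds of conditions.

- An *i-node* has i as its only sort.
- For a∈Σᵢⱼ, an *a-edge* has exactly the sorts i and j, and has a as its only label in Σᵢⱼ.
- A *triangle on i,j,k* has exactly these three sorts and exactly one label for each of their three pairs, and these three labels are compatible.

Let Θ be the conjunction of the formulas expressing the following requirements.

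**(R1)** Every node contains an i-node for some i. Every node with sort i contains an i-node.

**(R2)** Every node with distinct sorts i and j contains an a-edge for some a∈Σᵢⱼ. Every node with label a contains an a-edge.

**(R3)** Every node with a label a∈Σᵢⱼ and a third sort k contains a triangle on i,j,k with label a.

**(R4)** Every node with sort i and mark full_{i⁺} contains a node with label nextᵢ.

Let δᵢ be the condition of being an i-node with mark fullᵢ, and put

φ = Θ → ⋁ᵢ N_{δᵢ}.

### A torus tiling refutes φ in ML

Take a tiling of (ℤ/M)×(ℤ/N). By repeating it, we may assume that 3 divides M and N. Let L be the disjoint union of its columns and rows, with any linear order. Assign sorts by residues modulo 3.

Label a column–row pair by the tile at their intersection. Label a pair x,y of sorts i,i⁺ by nextᵢ if y = x+1, and by otherᵢ otherwise.

Give a nonempty subset X the sorts of its points and the labels of its pairs. Give it fullᵢ if it contains all points of sort i. This defines a persistent valuation.

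Requirements (R1), (R2) and (R3) are witnessed by subsets of sizes one, two and three. Requirement (R4) holds because every column and every row has a successor. The set of all points of sort i satisfies δᵢ. Hence φ fails at L.

### A refutation of φ in Λ gives a torus tiling

Suppose φ fails in a model on Sub(L). After replacing L by a suitable node, we may assume that (R1)–(R4) hold throughout, and that for each i there is an i-node Yᵢ with mark fullᵢ.

By (R1), each singleton {x} has exactly one sort, which we call the sort of x. Also by (R1), a node has sort i exactly when it contains a point of sort i. In this section, ⟨x,y,…⟩ denotes the generated subsemilattice.

**Claim 1.** *If x and y have different sorts, then x∧y has the sort of one of them.*

Otherwise, the edge on these two sorts that (R2) provides inside {x,y,x∧y} would be {x,y}. This set is not closed under meets.

**Claim 2.** *Every triangle contains a three-element chain whose points have different sorts.*

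Let m be its least point. By (R2), the triangle contains an edge on the other two sorts. Take m, the least point of that edge, and a point of the edge of the remaining sort.

**Claim 3.** *If x, y and z have different sorts, then X = ⟨x,y,z⟩ has exactly one label for each pair of these sorts, and the three labels are compatible.*

By Claim 1, we may name the points so that x∧y∧z has the sort of x and y∧z has the sort of y. Then x∧y has the sort of x. Otherwise it would have the sort of y, and Claim 1 would give (x∧y)∧z the sort of y or z. Likewise, x∧z has the sort of x.

Thus z is the only point of its sort in X. The points of the sort of y are y and y∧z. All points of the sort of x lie below x.

Let {u,v,z} ⊆ X be a chain in which u has the sort of x and v has the sort of y. If z ≤ v, then y∧z = z, which contradicts their sorts. So v ≤ z, and hence v = y∧z. If v ≤ u, then v = x∧y∧z, which again contradicts their sorts. So u ≤ v, and hence u = x∧y∧z.

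Consequently, X contains exactly one chain of three points with different sorts:

C = {x∧y∧z, y∧z, z}.

Let a be any label of X for one of the three pairs; such labels exist by (R2). By (R3), X contains a triangle Y with label a. By Claim 2, C ⊆ Y. By (R2), C has a label for each of the three pairs, so its labels for these pairs are exactly those of Y.

Hence C has exactly one label for each pair, these labels are compatible, and a is among them. Since a was arbitrary, the claim follows.

For points x,y of distinct sorts i,j, let lab(x,y) be the label of ⟨x,y⟩ in Σᵢⱼ. It exists by (R2). It is unique by Claim 3, applied after adding any point of a third sort.

A *path* is a sequence of points such that, whenever x is followed by y, their sorts are i and i⁺ for some i, and lab(x,y) = nextᵢ.

**Claim 4.** *There are arbitrarily long paths of column points, and of row points.*

One-point paths exist. Suppose a path ends at a point x of sort i. The node

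{x} ∪ Y_{i⁺} ∪ {x∧y : y∈Y_{i⁺}}

has sort i and mark full_{i⁺}. By (R4) and (R2), it contains a nextᵢ-edge. Choose points u and v of sorts i and i⁺ in that edge. Then lab(u,v) = nextᵢ.

Either u = x, or u = x∧y for some y∈Y_{i⁺}. In the second case, suppose x has a predecessor x′ on the path. The points x′, x and y have different sorts, and both ⟨x′,x⟩ and ⟨x′,u⟩ lie in ⟨x′,x,y⟩. Claim 3 gives lab(x′,u) = lab(x′,x).

In either case we may replace x by u and append v. This gives a longer path and proves the claim.

Since L is finite, a long enough path repeats a point. We therefore obtain a cyclic path (xₘ) of column points and a cyclic path (yₙ) of row points. Place the tile lab(xₘ,yₙ) at position (m,n).

Claim 3 for xₘ, xₘ₊₁, yₙ gives horizontal matching. Claim 3 for xₘ, yₙ, yₙ₊₁ gives vertical matching. So 𝒯 tiles a torus, and Theorem 4 is proved. ∎

Theorems 1–4, together with the treatment of arbitrary reductions in Section 5, prove the main theorem.

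## 7. Consequences and scope

Over consistent bases, the introduction rules do determine intuitionistic propositional logic, provided reductions work as the usual ones do, by waiting for one major premiss. Computability, confluence and independence of the base are together not enough. Once inconsistent extensions are allowed, even sequentiality is not enough, and no recursive set of additional axioms restores completeness.

These results also constrain the theory of validity for BI deferred in [5], since BI is conservative over IPC. If the additive part of such a theory is one of our nine readings, BI can be complete for it only if that reading uses sequential reductions and consistent bases.

We have not treated quantifiers or the multiplicative connectives. For orthogonal reductions in the fixed and growing modes, we have refuted the conjecture but have not determined the exact logic.
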